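# The local index theorem for arbitrary cone angles, cusps and parabolic weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Takhtajan and Zograf computed the curvature of the Quillen metric for integer powers of the canonical bundle on hyperbolic surfaces with cusps and cone angles $2\pi/m$. We prove a local index theorem for surfaces with cusps and cone points of arbitrary real angles, with coefficients in parabolic bundles of arbitrary rank and real weights. The curve and the bundle may vary simultaneously. The determinant is defined spectrally and reduces to a Selberg zeta value in the Fuchsian case.

## 1. Introduction

### 1.1. Known results

For smooth metrics, the curvature of the Quillen metric was computed by Quillen [Q] and Bismut–Gillet–Soulé [BGS]. For singular metrics on curves, the best results known to me are the following.

* Takhtajan and Zograf treated integer powers of the canonical bundle for surfaces with cusps [TZ1], and then for all cofinite Fuchsian groups [TZ3]. Teo [Te] found a missing term in the latter formula and gave a second proof. These proofs sum over a Fuchsian group, so the cone angles must be $2\pi/m$.
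* Ma [Ma] treated compact orbifolds. Freixas i Montplet and von Pippich [FP] proved a Riemann–Roch isometry for the trivial bundle on cofinite orbifolds. Dutour [D] studied flat unitary bundles on modular curves.
* Finski [Fin] allowed cusps, nodal fibres and a twist by a bundle whose metric is smooth at the cusps, but no cone points or parabolic weights. See also [AR].
* The paper [TZ2] treats endomorphisms of stable parabolic bundles on a fixed surface with cusps.
* For arbitrary cone angles, Kalvin [K] proved a comparison formula for the scalar Laplacian without cusps. Schumacher and Trapani [ST] realized conical Weil–Petersson forms with rational weights as curvatures of determinant bundles, using auxiliary smooth metrics.

Theorem A below allows arbitrary angles, cusps and parabolic weights together. To my knowledge it is new already for the tangent bundle with a single cone angle not of the form $2\pi/m$. I do not treat nodal fibres, and I do not evaluate the moduli-independent constants that [FP] and [K] compute in their cases. These constants do not affect the curvature.

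### 1.2. Setting

Let $X$ be a compact connected Riemann surface with finitely many marked points $p_j$. Let $X^\circ$ be their complement, $T=K^{-1}$ the tangent bundle, and $E$ a holomorphic bundle of rank $r$ on $X$. Let $g=\rho|dz|^2$ and $h$ be smooth metrics on $T$ and $E$ over $X^\circ$.

We assume that near each $p_j$ there are a holomorphic coordinate $w=e^{-t+i\theta}$ centred at $p_j$ and a holomorphic frame $e_1,\dots,e_r$ of $E$ in which
$$
g=\mathfrak m(t)(dt^2+d\theta^2),\quad \mathfrak m=e^{-2at}\ell^{-2},\qquad
h=\operatorname{diag}(h_i),\quad h_i=e^{-2\alpha_it}\ell^{-2k}.\tag{1}
$$
Here $0\le\alpha_i<1$, $k\in\mathbb R$, and the end is of one of two kinds.

* A *cone* of angle $2\pi a$ and curvature $\kappa\in\{-1,0,1\}$ has $a>0$ and $\ell=(1+\kappa e^{-2at})/(2a)$.
* A *cusp* has $a=0$ and $\ell=t$. In this case we require $k>-\frac12$ if some $\alpha_i=0$.

We call $(a,\ell,k,\alpha_1,\dots,\alpha_r)$ the *type* of the end. It may depend on $j$. Put
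$$\|u\|^2=\int|u|_h^2\,\rho\,d^2z,\qquad q(u)=\|\bar\partial u\|^2=\int|u_{\bar z}|_h^2\,d^2z .$$
Let $V$ be the completion of $C_c^\infty(X^\circ,E)$ for $q+\|\cdot\|^2$. The associated operator $\Delta$ is the Friedrichs extension of $\bar\partial^*\bar\partial$.

Fix a large $t_0$, with (1) valid for $t\ge t_0-1$. Let $U$ be the union of the ends $\{t>t_0\}$, and let $A_U$ be the Dirichlet realization of $\Delta$ on $U$. Following Müller [Mü], set
$$\zeta(\sigma)=\operatorname{Tr}(\Delta^{-\sigma}-A_U^{-\sigma}),\qquad \det\Delta=e^{-\zeta'(0)}.$$
Here $\Delta^{-\sigma}=0$ on $\ker\Delta$, and $A_U^{-\sigma}$ is extended by zero. The Quillen metric on $\lambda(E)=\det H^0(X,E)\otimes\det H^1(X,E)^{-1}$ is
$$\|\cdot\|_Q^2=\|\cdot\|_{L^2}^2/\det\Delta .$$

Sections 2 and 3 show that these definitions make sense, and that changing $t_0$ multiplies $\det\Delta$ by a moduli-independent constant. The operator $A_U$ depends only on the types and $t_0$. Without cusps, $\zeta$ is therefore the ordinary spectral zeta function minus a moduli-independent function.

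Now let $\pi:\mathcal X\to S$ be a holomorphic family of compact Riemann surfaces with disjoint holomorphic sections $p_j$. Let $E$ be a holomorphic bundle on $\mathcal X$, and let $T$ be the relative tangent bundle. Smooth metrics $g,h$ on the complement $\mathcal X^\circ$ of the sections are *admissible* if:

1. Locally on $S$, (1) holds with fixed types, for a coordinate $w$ and a frame $e_i$ that are smooth on the total space and holomorphic on each fibre.
2. The subbundles $F_j^\alpha=\operatorname{span}\{e_i:\alpha_i\ge\alpha\}$ of $p_j^*E$ are holomorphic.

As in [W2], metrize $p_j^*K$ by $\|dw\|=1$, and let $\psi_j$ be its first Chern form. Metrize $F_j^\alpha/F_j^{>\alpha}$ by declaring the $e_i$ with $\alpha_i=\alpha$ orthonormal. Let $r_{j\alpha}$ be its rank and $c_{j\alpha}$ its first Chern form. These metrics are determined by the asymptotics of $g$ and $h$.

### 1.3. Results

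**Theorem A.** *For an admissible family, the Quillen metric is smooth and*
$$
\begin{aligned}
c_1(\lambda(E),\|\cdot\|_Q)={}&\pi_*\big[\operatorname{Td}(T,g)\operatorname{ch}(E,h)\big]^{(2,2)}\\
&+\sum_{j,\alpha}\left[\Big(\frac{1-a_j}{2}-\alpha\Big)c_{j\alpha}
+r_{j\alpha}\Big(\frac{\alpha(\alpha+a_j)}2+\frac{a_j^2-1}{12}\Big)\psi_j\right].
\end{aligned}\tag{2}
$$
*The integral over the punctured fibres converges absolutely. The dimensions of the cohomology groups need not be constant.*

Fix real numbers $a_j\ge0$ with $\deg K+\sum(1-a_j)>0$. By Heins [Hei], each fibre has a unique conformal metric $g$ of curvature $-1$ with angles $2\pi a_j$, where angle zero means a cusp. Define
$$\omega_{\rm WP}=\pi^2\,\pi_*\big(c_1(T,g)^2\big).$$

Call a Hermitian holomorphic bundle on $\mathcal X^\circ$ *automorphic of exponent $k\in\mathbb R$* if its curvature is $k$ times the curvature of $(T,g)$ times the identity. If there are cusps, assume $k>-\frac12$. For integer $k$, the tensor product of $T^k$ with any flat unitary bundle is an example. Put $B_1(x)=x-\frac12$ and $B_2(x)=x^2-x+\frac16$.

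**Theorem B.**

(a) *An automorphic bundle of exponent $k$ and rank $r$ has a canonical admissible extension $E$. If its weights at $p_j$ are $\alpha_{ji}$, then*
$$
\begin{aligned}
c_1(\lambda(E),\|\cdot\|_Q)={}&r\,\frac{6k^2+6k+1}{12\pi^2}\,\omega_{\rm WP}\\
&+\sum_j\sum_{i=1}^r\Big(ka_jB_1(\alpha_{ji})-\frac12B_2(\alpha_{ji})+\frac{6k+1}{12}a_j^2\Big)\psi_j .
\end{aligned}\tag{3}
$$
*For $T^k$, the weight at $p_j$ is the fractional part $\{ka_j\}$.*

(b) *Suppose all $a_j<1$. Let $L\ge0$ be the Laplace–Beltrami operator of a fibre. There is a unique solution $\mathcal G_j$ of $(L+2)\mathcal G_j=0$ on $X^\circ$ that is bounded away from $p_j$ and equals $H_{a_j}(t)+O(1)$ near $p_j$, where*
$$H_a=(at\coth at-1)/a^2,\qquad H_0=t^2/3 .$$
*It is positive. Along a holomorphic disc in $S$ with coordinate $s$, let $\mu$ be the harmonic Beltrami differential representing $\partial_s$. Then*
$$
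\omega_{\rm WP}=\Big(\int|\mu|^2dA\Big)\frac i2ds\wedge d\bar s,\qquad
\psi_j=\frac1{\pi^2}\Big(\int\mathcal G_j|\mu|^2dA\Big)\frac i2ds\wedge d\bar s .\tag{4}
$$

(c) *On the Teichmüller space of a cofinite Fuchsian group, twist $T^k$, with $k\in\mathbb Z_{\ge0}$, by a fixed unitary representation $\chi$ of the group. Then $\det\Delta$ is a constant times the Selberg zeta value $Z(k+1,\chi)$. For $k=0$ this means the leading Taylor coefficient at $1$.*

**Theorem C.** *Let $g$ be admissible. Let $E$ be a holomorphic family of stable parabolic bundles of parabolic degree zero, with fixed real weights. Locally on $S$, the flat Mehta–Seshadri metrics can be scaled to form an admissible metric with $k=0$. Hence (2) holds when the pointed curve and the stable parabolic bundle vary together.*

**Recovering [TZ3].** At a cusp, $\mathcal G_j$ is $4\pi^2/3$ times the Eisenstein series $E_j(\cdot,2)$. At a cone point, it is $\pi/(2a_j)$ times the kernel $G(p_j,\cdot)$ of $(L/4+1/2)^{-1}$. Both statements follow by comparing singularities. Thus, in the notation of [TZ3],
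$$\psi_j=\tfrac43\,\omega_j^{\rm cusp}\qquad\text{or}\qquad \psi_j=\frac{\omega_j^{\rm ell}}{2\pi a_j}.$$
For $T^k$, a cusp therefore contributes $-\frac19\omega_j^{\rm cusp}$ to (3), and a point with $a_j=1/m$ contributes
$$\frac1{4\pi}\Big(2kB_1(\{k/m\})-mB_2(\{k/m\})+\frac{6k+1}{6m}\Big)\omega_j^{\rm ell}.$$
This is the formula for $\lambda_{k+1}\cong\lambda_{-k}$ in the introduction of [TZ3]. The display in Theorem 2 of that paper has two misprints: it omits the factor $m$ and has $6k-1$ for $6k+1$.

**Method.** We compare the singular Quillen metric with that of a smoothing. This strategy appears in [FP, Fin, K], and the use of Dirichlet-to-Neumann operators follows [BFK, C]. Here a quadratic form inequality and one explicit computation at zero energy handle all types of ends at once. No heat expansion at a singular point is needed.

We use two results of [BGS] for smooth metrics.

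* *Curvature formula.* The Quillen metric is smooth, with Chern form $\pi_*[\operatorname{Td}\operatorname{ch}]^{(2,2)}$. The required local Kähler condition holds because families of curves are locally projective.
* *Anomaly formula.* For two pairs of metrics on one surface, the logarithm of the ratio of the Quillen metrics is the integral of a universal local expression that vanishes wherever the pairs agree.

## 2. The operator on one surface

Put $M=X\setminus U$ and $\Sigma=\partial U$. Computations on $U$ split over the ends and over $i$. For $u=\sum_nu_n(t)e^{in\theta}e_i$ on one end,
$$
q_U(u)=\frac\pi2\sum_n\int_{t_0}^\infty|u_n'+nu_n|^2h_i\,dt,\qquad
\|u\|_U^2=2\pi\sum_n\int_{t_0}^\infty|u_n|^2h_i\mathfrak m\,dt .
$$

**Lemma 1.**

(a) *$A_U\ge c>0$.*

(b) *Among $u\in V$ with boundary value $\sum f_ne^{in\theta}e_i$, the infimum of $q_U(u)$ is*
$$\frac\pi2\sum_{n<0}\frac{|f_n|^2}{I_n},\qquad I_n=\int_{t_0}^\infty e^{2n(t-t_0)}h_i^{-1}dt .\tag{5}$$

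(c) *The map $\bar\partial:V\to L^2$ has closed range and kernel $H^0(X,E)$. Its cokernel is $H^0(X,K\otimes E^*)^*=H^1(X,E)$.*

*Proof.* (a) Take $u_n$ compactly supported in $(t_0,\infty)$. Put $v=h_i^{1/2}u_n$ and $W=n+\alpha_i+k\ell'/\ell$. Then
$$\int|u_n'+nu_n|^2h_i=\int|v'|^2+(W^2-W')|v|^2 .$$
Since $\mathfrak m\le Ct^{-2}$, it suffices to bound this below by $c\int|v|^2t^{-2}$. We use Hardy's inequality $\int|v'|^2\ge\frac14\int|v|^2t^{-2}$.

On a cone, $\ell$ is bounded above and below, so we may replace it by $1$. Then $W^2-W'\ge0$. On a cusp with $n+\alpha_i\ne0$, we also have $W^2-W'\ge0$, uniformly in $n$, once $t_0$ is large. On a cusp with $n+\alpha_i=0$, we have $W^2-W'=k(k+1)t^{-2}$, which gives $c=(k+\frac12)^2>0$.

(b) Every section smooth on $X$ belongs to $V$. Indeed, $\int h_i\mathfrak m\,dt<\infty$, and cutting off between $t=N$ and $t=2N$ costs
$$O\Big(N^{-2}\int_N^{2N}h_i\,dt\Big)+o(1)\longrightarrow0 .$$
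So the modes $n\ge0$ extend with zero energy, as multiples of $w^ne_i$.

For $n<0$, the integral $I_n$ is finite because $\alpha_i<1$. For $u\in C_c^\infty(X^\circ,E)$,
$$u_n(t_0)=-\int_{t_0}^\infty e^{n(t-t_0)}(u_n'+nu_n)\,dt .$$
Cauchy–Schwarz gives the lower bound (5), and it extends to $V$ by density. Equality holds for
$$u_n(t)=e^{-nt}\int_t^\infty e^{2ny}h_i(y)^{-1}dy .$$
This section and its derivative decay exponentially in the $h$-norm, so it belongs to $V$ near the puncture. This proves (5) for finite Fourier sums, and the general case follows by continuity.

(c) By (a) and a cutoff, $\|u\|\le C(\|\bar\partial u\|+\|u\|_{L^2(M')})$ for some compact $M'\subset X^\circ$. Ellipticity and Rellich's lemma give closed range and a finite-dimensional kernel.

By (b), a holomorphic element of $V$ has no negative Laurent modes. Conversely $H^0(X,E)\subset V$. This identifies the kernel.

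The orthogonal complement of the range is conjugate to the space of square integrable holomorphic sections of $K\otimes E^*$ on $X^\circ$. The section $w^ndw\otimes e_i^*$ is square integrable exactly when $\int^\infty e^{-2(n+1)t}h_i^{-1}dt<\infty$, that is, when $n\ge0$. ∎

Part (c) defines the $L^2$ metric on $\lambda(E)$. It also shows that $\Delta\ge c>0$ on $(\ker\Delta)^\perp$.

## 3. Comparison with a smooth Quillen metric

Fix a smooth function $\beta$ with $\beta(y)=y$ for $y\le0$, with $0\le\beta'\le1$, and with $\beta'=0$ for $y\ge1$. For $N\ge t_0+1$, put $\tau_N(t)=N+\beta(t-N)$. On each end define
$$g_N=e^{2\tau_N}\mathfrak m(\tau_N)|dw|^2,\qquad h_N=\operatorname{diag}\big(h_i(\tau_N)\big).$$
These equal $g,h$ for $t\le N$ and have constant coefficients near $w=0$. So they define smooth metrics on $X$. A subscript $N$ will denote the objects attached to them. Lemma 1 holds for these too: (a) and (c) are classical, and the proof of (b) is unchanged.

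**Theorem 2.** *The function $\zeta$ is defined for $1<\operatorname{Re}\sigma<2$. It extends meromorphically to $-\frac13<\operatorname{Re}\sigma<2$ and is regular at $0$. Moreover,*
$$\|\cdot\|_Q=C\,\|\cdot\|_{Q,N},$$
*where $C>0$ depends only on the types of the ends, on $t_0$ and on $N$.*

*Proof.*

**Step 1: boundary operators.** Let $\mathcal H=H^{1/2}(\Sigma,E)$, with squared norm $\sum(1+|n|)|f_n|^2$. The trace map $\gamma:V\to\mathcal H$ is bounded and onto. The restriction of $q$ to $\ker\gamma$ defines the Dirichlet operator $A=A_M\oplus A_U$. It is bounded below by a positive constant. This follows from Lemma 1(a) and the fact that a holomorphic section on $M$ with zero boundary values vanishes.

For $x\ge0$, put $q_x=q+x\|\cdot\|^2$. Let $P(x)f$ minimize $q_x$ among sections with trace $f$, and regard $P(x)$ as a map $\mathcal H\to L^2$. Define a bounded operator $R(x)$ on $\mathcal H$ by
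$$\langle R(x)f,f\rangle=q_x(P(x)f).$$
Since $\gamma$ is bounded, $R(x)\ge c\min(1,x)$. The decomposition $V=\ker\gamma\oplus P(x)\mathcal H$ is $q_x$-orthogonal. This gives
$$
P(x)=A(A+x)^{-1}P(0),\quad R(x)=R(0)+xP(0)^*P(x),\quad R'(x)=P(x)^*P(x),\tag{6}
$$
and, for $x>0$,
$$(\Delta+x)^{-1}-(A+x)^{-1}=P(x)R(x)^{-1}P(x)^*.\tag{7}$$

We claim that the Hilbert–Schmidt norm satisfies
$$\|P(x)\|_2^2=O\big((1+x)^{-1/3}\big).\tag{8}$$
For $u\in L^2$, the section $A^{-1}u$ is $H^2$ on each side of $\Sigma$, with local norm at most $C\|u\|$. By Green's formula, $\langle P(0)f,u\rangle$ is a constant times the pairing of $f$ with the jump of $\partial_tA^{-1}u$. Hence $\|P(0)f\|\le C\|f\|_{H^{-1/2}}$. For the orthonormal Fourier basis $\varepsilon_n$ of $\mathcal H$, (6) now gives
$$\|P(x)\varepsilon_n\|^2\le C(1+|n|)^{-2}.$$
For $x\ge1$ and $|n|\le\sqrt x$, test the minimum with $\varphi(\sqrt x(t-t_0))\varepsilon_n$, where $\varphi$ is a fixed bump function with $\varphi(0)=1$. This gives
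$$x\|P(x)\varepsilon_n\|^2\le C\sqrt x\,(1+|n|)^{-1}.$$
Summing these two bounds gives $O(x^{-1/2}\log(2+x))$ for $x\ge1$, which proves (8).

**Step 2: the zeta function in a strip.** Let $\Pi$ be the projection onto $\ker\Delta$, and put
$$D(x)=(\Delta+x)^{-1}(1-\Pi)-(A+x)^{-1}.$$
By (7) and (8), its trace norm is $O(x^{-1/3})$ for $x\ge1$. It is also bounded on $[0,1]$. Indeed, $(\Delta+\Pi+x)^{-1}-(A+x)^{-1}$ is obtained from its value at $x=1$ by multiplying on both sides by uniformly bounded operators.

Writing $D=D_1-D_2$ for the two terms, we have $-D'=D_1D+DD_2$. So $\|D'(x)\|_1=O((1+x)^{-4/3})$. By the spectral theorem,
$$
\tilde\zeta(\sigma):=\operatorname{Tr}(\Delta^{-\sigma}-A^{-\sigma})
=-\frac{\sin\pi\sigma}{\pi(1-\sigma)}\int_0^\infty x^{1-\sigma}\operatorname{Tr}D'(x)\,dx\tag{9}
$$
is defined and holomorphic for $\frac23<\operatorname{Re}\sigma<2$. For $\frac23<\operatorname{Re}\sigma<1$, integration by parts gives
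$$\tilde\zeta(\sigma)=\frac{\sin\pi\sigma}{\pi}\int_0^\infty x^{-\sigma}\operatorname{Tr}D(x)\,dx.\tag{10}$$
Also $\zeta=\tilde\zeta+\operatorname{Tr}A_M^{-\sigma}$ for $1<\operatorname{Re}\sigma<2$.

**Step 3: continuation to zero.** Fix $N$. Choose smooth real functions with $\varphi_1^2+\varphi_2^2=1$, such that $\varphi_1=1$ near $M$ and $\varphi_1=0$ for $t\ge t_0+1$. Since $\sum\varphi_l\bar\partial\varphi_l=0$,
$$q_x(\varphi_1u)+q_x(\varphi_2u)\le q_x(u)+C\|u\|^2,$$
with $C$ independent of $x$. The same holds for the smoothed metrics.

The two pairs of metrics agree on the support of $\varphi_1$. Thus $\varphi_1P_N(x)f$ is a competitor for the minimum defining $R(x)$, and $\varphi_1P(x)f$ is a competitor for $R_N(x)$. Therefore
$$-CP^*P\le R-R_N\le CP_N^*P_N .$$
By (8), $R-R_N$ is trace class, with trace norm $O((1+x)^{-1/3})$. So the Fredholm determinant defines a real function
$$F_N(x)=\log\det\big(R_N(x)^{-1}R(x)\big),\qquad x>0,$$
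and $F_N(x)=O(x^{-1/3})$ at infinity.

Both Laplacians have kernel $H^0(X,E)$. Hence (6) and (7) give
$$F_N'=\operatorname{Tr}R^{-1}R'-\operatorname{Tr}R_N^{-1}R_N'=\operatorname{Tr}D-\operatorname{Tr}D_N,$$
which is bounded near $x=0$. By (10),
$$\tilde\zeta(\sigma)-\tilde\zeta_N(\sigma)=\frac{\sin\pi\sigma}\pi\int_0^\infty x^{-\sigma}F_N'(x)\,dx .$$
Integration by parts on $[1,\infty)$ extends the right side holomorphically to $-\frac13<\operatorname{Re}\sigma<1$. Its derivative at $0$ is $-F_N(0+)$.

The function $\zeta_N$ is a difference of two classical zeta functions, so it is meromorphic and regular at $0$. Since $\zeta-\zeta_N=\tilde\zeta-\tilde\zeta_N$, the continuation of $\zeta$ follows, and
$$\log\det\Delta=\log{\det}_\zeta\Delta_N-\log{\det}_\zeta A_{U,N}+F_N(0+).\tag{11}$$
Here $\det_\zeta$ is the ordinary zeta determinant, with zero modes omitted.

**Step 4: $F_N(0+)\to0$ as $N\to\infty$.** The operators $R(0)$ and $R_N(0)$ have the same kernel $\mathcal K=\gamma H^0(X,E)$. They are nonnegative and, by (6), compact perturbations of invertible operators. So they are invertible on $\mathcal K^\perp$.

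Let $G$ be the positive operator on $\mathcal K$ defined by $\langle G\gamma u,\gamma u\rangle=\|u\|^2$ for $u\in H^0(X,E)$, extended by zero. Let $J_x$ act as $x^{-1/2}$ on $\mathcal K$ and as $1$ on $\mathcal K^\perp$. By (6),
$$\|J_xR(x)J_x-R(0)-G\|_1\to0\qquad(x\to0).$$
The same holds with subscript $N$. Consequently
$$e^{F_N(0+)}=\det\big((R_N(0)+G_N)^{-1}(R(0)+G)\big).\tag{12}$$

Our assumptions on the types imply
$$\delta_N:=\max_{i,j}\Big(h_i(N)\mathfrak m(N)+\frac{e^{-2N}}{h_i(N)}+\int_N^\infty\frac{e^{-2t}}{h_i(t)}\,dt\Big)\longrightarrow0 .$$
On $t\ge N$, the metric $h_N$ is uniformly comparable to $h(N)$, and $g_N$ to $e^{2N}\mathfrak m(N)|dw|^2$. So this region contributes $O(\delta_N)$ to the smoothed squared norm of any fixed holomorphic section of $E$ or $K\otimes E^*$. Hence
$$G_N\to G,\qquad \|\cdot\|_{L^2,N}\to\|\cdot\|_{L^2}.\tag{13}$$

The contributions of $M$ to $R(0)$ and $R_N(0)$ coincide. By (5), $R(0)-R_N(0)$ is therefore diagonal. Its entries are $0$ for $n\ge0$, and
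$$\frac{\pi}{2(1+|n|)}\big(I_n^{-1}-I_{n,N}^{-1}\big)\qquad\text{for }n<0 .$$
Uniformly in $N\ge t_0+1$ and $n<0$,
$$I_n,\ I_{n,N}\ge c/|n|,\qquad |I_n-I_{n,N}|\le Ce^{-2|n|}\delta_N .$$
Thus $\|R(0)-R_N(0)\|_1=O(\delta_N)$. Together with (12) and (13), this proves the claim.

**Step 5: conclusion.** By (11), (13) and Step 4,
$$\log\|\cdot\|_Q^2=\lim_{N'\to\infty}\big(\log\|\cdot\|_{Q,N'}^2+\log{\det}_\zeta A_{U,N'}\big).$$
Subtract $\log\|\cdot\|^2_{Q,N}$. The smoothings with parameters $N$ and $N'$ agree outside $U$, and inside $U$ they are determined by the types. By the anomaly formula, each term of the resulting sequence depends only on the types, $t_0$, $N$ and $N'$. Its limit therefore depends only on the types, $t_0$ and $N$. ∎

Applying Theorem 2 to two values of $t_0$, with the same large $N$, proves the assertion about $t_0$ in §1.2.

## 4. Proof of Theorem A

The statement is local on $S$, so we may choose $t_0$, $w$ and the $e_i$ over all of $S$. Then $g_N$ and $h_N$ are smooth on $\mathcal X$. Put
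$$\Omega=\operatorname{ch}_2(E,h)+\tfrac12c_1(E,h)c_1(T,g)+\tfrac r{12}c_1(T,g)^2 .$$
By Theorem 2 and the curvature formula of [BGS], $\|\cdot\|_Q$ is smooth and its Chern form is $\pi_*\Omega_N$ for every $N$. We have $\Omega_N=\Omega$ outside the discs $\{t\ge N\}$. It remains to prove that $\pi_*\Omega$ converges and to compute the limit of the integral of $\Omega_N$ over one such disc.

Choose holomorphic coordinates $(z,s)$ with the section at $z=0$, and write $w=ze^v$. The form $\eta=\bar\partial v$ is smooth and involves only the differentials $d\bar s$. We have
$$\xi:=(\bar\partial-\partial)t=i\,d\theta-\eta+\bar\eta .$$
Use $(s,w)$ as smooth coordinates. Let $\xi_0$ be obtained from $\xi$ by replacing $\eta$ with its restriction to $w=0$. Since $\|dz\|^2=e^{-v-\bar v}$ on the section,
$$\psi=\frac i{2\pi}\partial\bar\partial(v+\bar v)\big|_{w=0},\qquad \frac i{2\pi}d\xi_0=-\psi.\tag{14}$$

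Write $\bar\partial e_l=\sum_ie_i\mathsf a_{il}$. The forms $\mathsf a_{il}$ are smooth and involve only $d\bar s$. Because the filtration is holomorphic,
$$\mathsf a_{il}|_{w=0}=0\quad\text{if }\alpha_i<\alpha_l.\tag{15}$$
In the unitary frame obtained by normalizing the $e_i$, the Chern connection of $h_N$ has matrix
$$
\mathcal A_N=\operatorname{diag}\Big(\alpha_i+k\frac{\ell'}{\ell}(\tau_N)\Big)\tau_N'\,\xi+\mathsf b-\mathsf b^*,\qquad
\mathsf b_{il}=e^{-(\alpha_i-\alpha_l)\tau_N}\mathsf a_{il}.\tag{16}
$$
For $h$ itself, replace $\tau_N$ by $t$.

The entries of $\mathsf b$ between different weights are exponentially small. If $\alpha_i>\alpha_l$, this is due to the exponential factor. If $\alpha_i<\alpha_l$, it follows from (15) and $\alpha_l-\alpha_i<1$. Let $\mathcal A_{\rm gr}$ be the Chern connection matrix of $\bigoplus_\alpha F^\alpha/F^{>\alpha}$, pulled back from $S$. In the coordinates $(s,t,\theta)$, the connection matrix of $h$ is then
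$$\operatorname{diag}(\alpha_i+k\ell'/\ell)\,\xi_0+\mathcal A_{\rm gr}+O(e^{-\delta t})$$
for some $\delta>0$, with the same bound on derivatives of the error. So the curvature is bounded, and its components containing $dt$ are $O(t^{-2})$.

The same calculation applies to $T$ in the frame $\partial_w$, with $(\alpha_i,k)$ replaced by $(a-1,1)$. Hence $\pi_*\Omega$ converges absolutely.

Now identify $\{t\ge N\}$ with the closed unit disc by $w'=e^Nw$, and put $t'=t-N$. By (15) and (16),
$$\mathcal A_N\longrightarrow\mathcal A_{\rm gr}+\operatorname{diag}(\alpha_i)\,\beta'(t')\,\xi_0$$
in $C^\infty$ on this disc, locally uniformly in $s$. The factor $\beta'(t')$ vanishes near the centre, so the limit is smooth.

Put $\Xi=\frac i{2\pi}d(\beta'(t')\xi_0)$. The fibre is oriented by $d\theta\wedge dt'$, and $\beta'$ runs from $1$ to $0$. So (14) gives
$$\int_{\rm disc}\Xi=\int_0^1\beta''=-1,\qquad \int_{\rm disc}\Xi^2=-2\psi\int_0^1\beta'\beta''=\psi .$$
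On the block of weight $\alpha$, $\frac i{2\pi}$ times the limiting curvature is $\Theta_\alpha+\alpha\Xi$. Here $\Theta_\alpha$ is pulled back from $S$ and has trace $c_\alpha$. The limiting Chern form of $T$ is $-\psi+(a-1)\Xi$. The limits of the three disc integrals are therefore
$$
\begin{aligned}
\int\operatorname{ch}_2(E)&\longrightarrow\sum_\alpha\big(-\alpha c_\alpha+\tfrac12r_\alpha\alpha^2\psi\big),\\
\int c_1(E)c_1(T)&\longrightarrow\sum_\alpha\big((1-a)c_\alpha+r_\alpha\alpha a\,\psi\big),\\
\int c_1(T)^2&\longrightarrow(a^2-1)\psi .
\end{aligned}
$$
Adding them with coefficients $1$, $\frac12$ and $\frac r{12}$ proves (2). ∎

## 5. Proof of Theorem B

### 5.1. Admissibility of the hyperbolic metric

By Nitsche's theorem and [FSX], an isolated singularity of a conformal hyperbolic metric has the form (1), with $\kappa=-1$ or a cusp. We need smooth dependence on the fibre.

**Lemma 3.** *The family of hyperbolic metrics with fixed angles is smooth on $\mathcal X^\circ$. Locally on $S$, the coordinates $w$ can be chosen smooth on the total space.*

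*Proof.* Trivialize the family smoothly near $s_0$, and holomorphically near the sections. Choose a smooth family of conformal metrics $g_s'$ with $g'_{s_0}=g_{s_0}$, such that $g_s'=g_{s_0}$ outside a fixed compact subset of $X^\circ$. Let $M'\subset X^\circ$ be a compact smooth domain containing that subset in its interior.

Let $\mathcal Y$ be the Banach algebra of bounded continuous real functions on $X^\circ$ whose restrictions to $M'$ are in $C^{0,1/2}$. Let $\mathcal U=\{u\in\mathcal Y:Lu\in\mathcal Y\}$, with the graph norm. Then
$$L+2:\mathcal U\to\mathcal Y\quad\text{is an isomorphism.}\tag{17}$$
For surjectivity, solve $(L+2)u=f$ with zero boundary values on an exhaustion. The maximum principle gives $|u|\le\frac12\sup|f|$, and interior estimates give a limit. For injectivity, note that if $(L+2)u=0$ and $u$ is bounded, then $u^2$ is bounded and subharmonic. It extends subharmonically to $X$ and so is constant. Hence $u=0$.

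Let $L_s'$ and $\kappa_s'$ be the Laplacian and curvature of $g'_s$. The metric $e^{2u}g_s'$ is hyperbolic exactly when
$$L_s'u+\kappa_s'+e^{2u}=0 .$$
By interior Schauder estimates, the left side is a smooth map $S\times\mathcal U\to\mathcal Y$. Its linearization in $u$ at $(s_0,0)$ is (17). The implicit function theorem gives solutions $u_s$, which are jointly smooth by elliptic regularity. They are bounded, so the angles are unchanged. By uniqueness, $g_s=e^{2u_s}g'_s$.

On the universal cover of a fixed punctured disc about $p_j$, choose developing maps $\mathcal D_s$ smoothly in $s$. Compose them with isometries as follows.

* If $a\notin\mathbb Z$, move the fixed point of the elliptic monodromy to $0$ in the disc model.
* If $a$ is a positive integer, $\mathcal D_s$ extends over $p_j$. Move $\mathcal D_s(p_j)$ to $0$. This point is smooth in $s$ by Cauchy's formula.
* If $a=0$, conjugate the parabolic monodromy to translation by $2\pi$ in the half-plane model.

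In each case the isometry can be chosen smoothly in $s$. By the normal form, $\mathcal D_s=w_s^a$ or $\mathcal D_s=-i\log w_s$ for a model coordinate $w_s$. Thus $z^{-a}\mathcal D_s$, respectively $e^{i\mathcal D_s}/z$, is holomorphic on the disc and nonzero at $0$. By Cauchy's formula it is jointly smooth. Hence so is $w_s$ near $z=0$. ∎

### 5.2. Part (a)

Near a section, use holomorphic coordinates $(z,s)$ as before. The metric $h'=(\rho|z|^2)^{-k}h$ is flat on the product of a punctured disc and a ball. Diagonalizing its unitary monodromy gives a holomorphic frame $e_i'$ in which $h'=\operatorname{diag}(|z|^{2b_i})$. The real constants $b_i$ are determined modulo $\mathbb Z$. Choose them so that
$$\alpha_i=b_i+ka\in[0,1).$$
The frame $e_i'$ defines the extension $E$. It is canonical, since its sections are those of norm $O(|z|^{-\epsilon})$ for every $\epsilon>0$.

Since $\rho|z|^2=\mathfrak m\,|zw_z/w|^2$, the frame
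$$e_i=(w/z)^{b_i}(zw_z/w)^{-k}e_i'$$
satisfies (1). The filtration is spanned by subsets of the holomorphic frame $e_i'$. So the family is admissible.

On the section, $\|e_i'\|=|w_z|^{-b_i}=\|dz\|^{b_i}$. Hence $c_\alpha=r_\alpha(\alpha-ka)\psi$. Each weight therefore contributes to (2) the following multiple of $\psi$:
$$
\Big(\frac{1-a}2-\alpha\Big)(\alpha-ka)+\frac{\alpha(\alpha+a)}2+\frac{a^2-1}{12}
=kaB_1(\alpha)-\frac12B_2(\alpha)+\frac{6k+1}{12}a^2 .
$$
Finally, $\Omega=\frac r{12}(6k^2+6k+1)\,c_1(T,g)^2$. This proves (3). For $T^k$ the number $b_1$ is an integer, so $\alpha_1=\{ka\}$. ∎

### 5.3. Part (b)

We use the horizontal lift, as in [W1, ST]. Let $\phi=\log\rho$, so that $\phi_{z\bar z}=\rho/2$. Put
$$b=-\phi_{s\bar z}/\phi_{z\bar z},\qquad \mu=b_{\bar z},\qquad c=\phi_{s\bar s}-|\phi_{s\bar z}|^2/\phi_{z\bar z}.$$
The vector field $\partial_s+b\,\partial_z$, the Beltrami differential $\mu$ and the function $c$ are independent of coordinates. Differentiating $\phi_{z\bar z}=e^\phi/2$ gives
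$$\rho\bar\mu=-2\,\partial_{\bar s}\big(\phi_{zz}-\tfrac12\phi_z^2\big),\qquad (L+2)c=2|\mu|^2.\tag{18}$$
Also
$$\pi^2c_1(T,g)^2=c\,dA\wedge\tfrac i2ds\wedge d\bar s.\tag{19}$$
The expression $\phi_{zz}-\frac12\phi_z^2$ is holomorphic in $z$ away from the marked points. At a marked point it is $(1-a^2)/(2z^2)$ plus a function with at most a simple pole. Since $a$ is constant, $\rho\bar\mu$ is a quadratic differential with at most simple poles.

Near a marked point, write $\phi=\Phi(t)+u-\log|z|^2$, where $\Phi=\log\mathfrak m$ and $u=\log|zw_z/w|^2$. The function $u$ is smooth and vanishes on $z=0$. We have $\Phi'=-2C_a$, where $C_a=a\coth at$ and $C_0=1/t$. The function $\nu=\Phi't_{s\bar z}+u_{s\bar z}$ is bounded, and substitution gives
$$
b=-\frac{t_s}{t_z}-\frac{2\nu}\rho,\qquad
c=\Phi't_{s\bar s}+u_{s\bar s}-2\operatorname{Re}\frac{t_s\bar\nu}{t_z}-\frac{2|\nu|^2}\rho .
$$
Here $1/t_z=O(|z|)$, and $1/\rho$ decays exponentially in $t$ because $a<1$. Thus $b\to0$, and the lift is tangent to the marked sections. So $\mu$ is the harmonic representative of the deformation of the pointed curve.

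By (14), the same formulas give
$$c=2\varkappa\,C_a(t)+O(e^{-\delta t}),\qquad \psi=\frac{2\varkappa}\pi\cdot\frac i2ds\wedge d\bar s,\qquad \varkappa=-t_{s\bar s}|_{z=0}.\tag{20}$$
The error bound persists after applying $\partial_t$. In particular $c$ is bounded and $c_t\to0$. Integrating the second identity in (18) gives $\int c\,dA=\int|\mu|^2dA$. With (19), this proves the first formula in (4).

Direct calculation gives
$$H_a''=2\mathfrak mH_a,\qquad C_aH_a'-H_aC_a'=1 .$$
To construct $\mathcal G_j$, cut off $H_{a_j}$ and correct the error using (17). Uniqueness also follows from (17). The negative part of $\mathcal G_j$ is bounded, subharmonic and zero near $p_j$, so it vanishes. The strong maximum principle gives $\mathcal G_j>0$.

A bounded solution of $(\partial_t^2+\partial_\theta^2)f=2\mathfrak mf$ on an end has gradient tending to $0$. Indeed, its translates subconverge in $C^1_{\rm loc}$ to bounded harmonic functions on the full cylinder, and these are constant. This applies to $\mathcal G_j-H_{a_j}$ at $p_j$ and to $\mathcal G_j$ at the other ends. Green's formula and (20) now give
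$$
2\int\mathcal G_j|\mu|^2dA=\lim_{N\to\infty}\sum_{\rm ends}\int_{t=N}\big(c\,\partial_t\mathcal G_j-\mathcal G_j\,\partial_tc\big)\,d\theta=4\pi\varkappa_j .
$$
This is the second formula in (4). ∎

### 5.4. Part (c)

Points have zero capacity, so the Friedrichs extension $\Delta$ is the usual automorphic Laplacian. For $x\ge0$, define $\varsigma(x)\ge k+1$ by
$$\varsigma(\varsigma-1)=4x+k(k+1).$$
We use the geometric side of the Selberg trace formula [Fis, Hej]. For $x>0$, integrate the pointwise trace of the kernel of $(\Delta+x)^{-2}$ over the surface with its cusps cut at height $Y$. As $Y\to\infty$, the result is
$$-\partial_x^2\log Z(\varsigma(x),\chi)+\Upsilon(x,Y)+o(1).$$
Here $\Upsilon$ collects the identity, elliptic and parabolic terms. It depends only on $k$, the signature and the local monodromies of $\chi$.

Take two points of Teichmüller space, and put $\Psi(x)=\log(Z_1/Z_2)(\varsigma(x),\chi)$. This function and its derivatives decay exponentially in $\sqrt x$. It is smooth at $0$, because for $k=0$ both zeta functions vanish at $1$ to the same order, namely the dimension of the space of invariants of $\chi$. The two Laplacians have kernels of equal dimension.

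In (9), the terms $\Upsilon$, the contributions of $A_U$ and the zero modes cancel between the two surfaces. We obtain
$$\zeta_1(\sigma)-\zeta_2(\sigma)=-\frac{\sin\pi\sigma}{\pi(1-\sigma)}\int_0^\infty x^{1-\sigma}\Psi''(x)\,dx .$$
The derivative at $0$ is $-\Psi(0)$. Hence $\det\Delta_1/\det\Delta_2=e^{\Psi(0)}$. ∎

## 6. Proof of Theorem C

By [MS, Bi], each fibre $E_s$ has a flat metric of the form (1) with $k=0$ that induces its parabolic structure. This metric is unique up to a scalar.

Trivialize $(\mathcal X,E)$ smoothly near $s_0$. Near the sections, choose the trivialization to be holomorphic and to preserve the flags. The flat metric $h_0$ of $E_{s_0}$ then becomes a metric on every $E_s$, flat on the ends.

Give $X^\circ$ a conformal metric with cylindrical ends, and fix a small $\delta>0$. Let $\mathcal U$ be the space of $h_0$-Hermitian endomorphisms $u'+u_\infty$, where $u'\in e^{-\delta t}C^{2,1/2}$ and $u_\infty$ is a fixed cutoff times a parallel endomorphism on each end. Writing $F_s(h)$ for the Chern curvature, consider
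$$\mathcal F(s,u)=i\,e^{u/2}F_s(h_0e^u)e^{-u/2}.$$
On the ends, every term of this expression contains a derivative of $u$. So $\mathcal F$ is a smooth map into Hermitian-endomorphism-valued two-forms of class $e^{-\delta t}C^{0,1/2}$. Its values lie in the hyperplane $\int\operatorname{tr}=0$, because the parabolic degree is zero.

The linearization in $u$ at $(s_0,0)$ is a nonzero multiple of $\nabla^*\nabla$. Let $d$ be the dimension of the space of $u_\infty$. By the index formula for cylindrical ends [LM], the operator
$$\nabla^*\nabla:e^{-\delta t}C^{2,1/2}\to e^{-\delta t}C^{0,1/2}$$
is Fredholm of index $-d$. Indeed, its index jumps by $2d$ across weight zero, and the indices at opposite weights are opposite by formal self-adjointness.

On $\mathcal U$ the operator therefore has index zero. By integration by parts, its kernel consists of parallel endomorphisms, which are scalar by stability. So it maps onto the hyperplane. The implicit function theorem and elliptic regularity give a smooth family of flat metrics $h_s$, each uniformly equivalent to $h_0$.

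On each punctured disc, diagonalize the monodromy of $h_s$ by a multivalued orthonormal parallel frame $f_i$. Form the single-valued holomorphic sections $e_i=w^{\alpha_i'}f_i$, with $0\le\alpha_i'<1$. The metrics $h_s$ and $h_0$ have the same bounded holomorphic sections of $E_s$, with the same decay rates. Hence the $e_i$ extend to a frame of $E_s$ adapted to its flag, and the $\alpha_i'$ are the given weights. In particular, $h_s$ is a Mehta–Seshadri metric.

The monodromy eigenvalues are constant in $s$, so the $f_i$ can be chosen smoothly in $s$. Cauchy's formula then makes the $e_i$ smooth across the marked sections. Thus the family is admissible. ∎
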